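\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{On the generalized Bronowski conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $k$--th secant variety of a projective variety has minimal degree if and only if the general $k$--tangential projection is a variety of minimal degree. This is the assertion on degrees in the generalized Bronowski conjecture of Ciliberto and Russo. The remaining assertion, on the uniqueness of secant spaces, holds if the projection is not a cone. We show that otherwise it can fail, for every $k$ and in every codimension, even when the Gauss map is birational.
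\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\p^r$ be an irreducible, non--degenerate, complex projective variety of dimension $n$, and let $k\geq 1$. The $k$--spaces spanned by $k+1$ points of $X$ sweep out the \emph{secant variety} $S^k(X)$, whose codimension we call $e$. The projection $\tau_k$ from the span of $k$ general tangent spaces maps $X$ to a variety $X_k$, its \emph{general $k$--tangential projection}. By Terracini's Lemma, $X_k$ also has codimension $e$. One would like to know what else $X_k$ says about $S^k(X)$.

The question goes back to J. Bronowski \cite{Br}. He asserted that, for $r=(k+1)n+k$, the general point of $\p^r$ lies on exactly one $(k+1)$--secant $k$--space if and only if $\tau_k$ maps $X$ birationally to $\p^n$. The ``only if'' part was proved in \cite{CMR} for $k=1$ and in \cite{CR} in general. In the latter paper, Ciliberto and Russo established the inequality
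\begin{equation}\label{eq:bound}
\deg S^k(X)\geq \binom{e+k+1}{k+1},
\end{equation}
which for $k=0$ is the classical bound $\deg X\geq e+1$. When equality holds, $S^k(X)$ is said to have \emph{minimal degree}, and they showed that $X_k$ is then a variety of minimal degree. This led them to the \emph{generalized Bronowski conjecture} \cite[Remark 4.6]{CR}, according to which, if $\tau_k$ maps $X$ birationally to a variety of minimal degree, then:
\begin{itemize}
\item[(a)] $S^k(X)$ has minimal degree;
\item[(b)] the general point of $S^k(X)$ lies on a unique $(k+1)$--secant $k$--space.
\end{itemize}

Choe and Kwak \cite{CK} characterized secant varieties of minimal degree by their equations and syzygies. They also proved a weak form of the conjecture, working with inner and tangential projections together. Massarenti and Mella \cite{MM} found counterexamples to (b) with $e=0$, namely secant varieties of rational normal curves. These have degenerate Gauss map, and they proposed to amend Bronowski's conjecture by excluding such varieties. To our knowledge, it was not known whether (a) follows from a hypothesis on $X_k$ alone. The first case asks whether $S^1(X)$ must be a cubic hypersurface when $X_1$ is a quadric.

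We settle both assertions, with no restriction on the dimension or the singularities of $X$.

\begin{theorem}\label{thm:main}
Let $k\geq 1$.
\begin{itemize}
\item[(i)] Let $X$ be a variety with $e\geq 1$. Then $S^k(X)$ has minimal degree if and only if $X_k$ is a variety of minimal degree.
\item[(ii)] If in addition $X_k$ has minimal degree, has dimension $n$ and is not a cone, then both {\rm (a)} and {\rm (b)} hold.
\item[(iii)] For every $e\geq 0$ there is a fourfold $X\subset\p^{5k+4+e}$ with birational Gauss map, such that $\tau_k$ is birational onto a variety of minimal degree and codimension $e$, while the general point of $S^k(X)$ lies on $(k+1)!$ distinct $(k+1)$--secant $k$--spaces.
\end{itemize}
\end{theorem}

The three parts are contained in Theorem \ref{thm:degree} and Propositions \ref{prop:smooth} and \ref{prop:cone}. Since (a) is trivial for $e=0$, part (i) proves (a) in all cases. It gives more than was conjectured, because $\tau_k$ need not be birational or even generically finite. Part (ii) follows from (i) and a known uniqueness criterion. Part (iii), for $e=0$, shows that the amendment proposed in \cite{MM} is not sufficient, already for secant lines.

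The main step is the case $e=1$. Given $k+2$ points of $X$, evaluate at each of them the hyperplane tangent to $X$ at all the others. The logarithmic derivatives of these evaluations add up to a canonical $1$--form. If $X_k$ is a quadric, the symmetry of its polarity makes this form closed, and the equation of $S^k(X)$ is obtained by integration.

In \S\ref{sec:not} we fix notation, and in \S\ref{sec:sec} we recall what we need on secant varieties and projections. The case $e=1$ occupies \S\ref{sec:one}, and \S\ref{sec:any} deduces the general case from it. Assertion (b) is discussed in \S\ref{sec:order}.

\section{Notation}\label{sec:not}

\subsection{} Varieties are irreducible, reduced and projective over $\C$. We write $\p^r=\p(V)$ for the space of lines of a vector space $V$, and $X\subset \p(V)$ is always non--degenerate of dimension $n\geq1$. Its affine cone is $\hat X\subset V$, and we use the same letter for a non--zero vector and the corresponding point. For a smooth point $x$, we let $T_x\subset V$ be the tangent space to $\hat X$ at $x$. Every non--empty analytic open subset of $\hat X$ spans $V$.

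\subsection{} A form $F\in\Sym^dV^*$ is identified with the corresponding symmetric multilinear form $F(v_1,\ldots,v_d)$. Thus the tangent hyperplane to a quadric $q$ at a smooth point $x$ has equation $q(x,\cdot)=0$. The homogeneous ideal of a variety $Y$ is $I(Y)$.

\subsection{} A non--degenerate variety of codimension $e$ has \emph{minimal degree} if its degree is $e+1$. By the theorem of del Pezzo and Bertini, such a variety is either smooth or a cone (see \cite{EH}). For $e\geq 1$, its projection from $e-1$ of its general points is an irreducible quadric hypersurface.

\subsection{} We use two facts on the Gauss map, for which see \cite[Chapter I, \S 2]{Zak}. The closure of its general fibre is a linear space, and the Gauss map of a smooth non--linear variety is finite.

\section{Secant varieties and projections}\label{sec:sec}

\subsection{} Let $x_0,\ldots,x_k\in X$ be general points and let $z$ be a general point of their span. Terracini's Lemma (see \cite{Zak}) says that the tangent space at $z$ to the cone over $S^k(X)$ is
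\[
T_{x_0}+\cdots+T_{x_k}.
\]
The variety $X_k$ is the closure of the image of $X$ in $\p\bigl(V/(T_{x_1}+\cdots+T_{x_k})\bigr)$. By generic smoothness, the same sum is the preimage in $V$ of the tangent space to $\hat X_k$ at the image of $x_0$. Hence $X_k$ and $S^k(X)$ have the same codimension.

We will use the following part of \cite[Theorem 4.2]{CR}.

\begin{theorem}[Ciliberto--Russo]\label{thm:CR}
If $S^k(X)$ has codimension $e\geq1$, then \eqref{eq:bound} holds. If equality holds, then $X_k$ is a variety of minimal degree.
\end{theorem}

\subsection{} The description of the lowest degree equations of $S^k(X)$ is well known (see, e.g., \cite{SS}).

\begin{lemma}\label{lem:prol}
No non--zero form of degree at most $k+1$ vanishes on $S^k(X)$. A form $F$ of degree $k+2$ vanishes on $S^k(X)$ if and only if
\begin{equation}\label{eq:prol}
F(x,x,v_1,\ldots,v_k)=0\qquad\text{for all } x\in\hat X \text{ and } v_1,\ldots,v_k\in V.
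\end{equation}
\end{lemma}

\begin{proof}
Expand the value of $F$ at $t_0x_0+\cdots+t_kx_k$, with $x_i\in\hat X$, as a polynomial in the $t_i$. In degree $k+1$, the coefficient of $t_0\cdots t_k$ is a non--zero multiple of $F(x_0,\ldots,x_k)$. Since $\hat X$ spans $V$, the first assertion follows. In degree $k+2$, the coefficient of $t_0^2t_1\cdots t_k$ shows that \eqref{eq:prol} is necessary. It is sufficient because every monomial of degree $k+2$ in $k+1$ variables is divisible by the square of a variable.
\end{proof}

\subsection{} Let $X^m$ denote the projection of $X$ from $m$ general points of $X$.

\begin{lemma}\label{lem:inner}
Suppose that $X_k$ has minimal degree and codimension $e\geq1$. Then the general $k$--tangential projection of $X^{e-1}$ is a quadric hypersurface.
\end{lemma}

\begin{proof}
Let $p_1,\ldots,p_{e-1},x_1,\ldots,x_k$ be general points of $X$. Projection from the $p_j$ maps $T_{x_i}$ onto the tangent space to the cone over $X^{e-1}$ at the image of $x_i$. So the variety in question is the projection of $X$ from the span of the $p_j$ and the $T_{x_i}$. This is also the projection of $X_k$ from $e-1$ of its general points.
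\end{proof}

\section{The codimension 1 case}\label{sec:one}

\begin{theorem}\label{thm:quadric}
If $X_k$ is a quadric hypersurface, then $S^k(X)$ is a hypersurface of degree $k+2$.
\end{theorem}

\begin{proof}
We know that $S^k(X)$ is a hypersurface. By Lemma \ref{lem:prol}, it is enough to find a non--zero form $F$ of degree $d=k+2$ satisfying \eqref{eq:prol}.

To a general point $(x_1,\ldots,x_d)\in\hat X^d$ we attach the following objects, each determined up to a non--zero scalar:
\begin{itemize}
\item for each $j$, an equation $H_j\in V^*$ of the hyperplane $\sum_{l\neq j}T_{x_l}$;
\item for each pair $i\neq j$, an equation $q_{ij}=q_{ji}$ of the quadric to which $X$ is projected from $\sum_{l\neq i,j}T_{x_l}$, regarded as an element of $\Sym^2V^*$.
\end{itemize}
The quadric $q_{ij}$ vanishes on $X$. The image of $x_i$ is a general point of the projected quadric, and the tangent hyperplane there pulls back to $\sum_{l\neq j}T_{x_l}$. Therefore
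\begin{equation}\label{eq:polar}
q_{ij}(x_i,\cdot)=c_{ij}H_j,\qquad c_{ij}\neq 0 .
\end{equation}

We work on a neighbourhood $U=U_1\times\cdots\times U_d$ of our general point, where each $U_j$ is a small coordinate ball in the smooth locus of $\hat X$. On $U$ we choose $H_j$ as a holomorphic function of the points other than $x_j$, and $q_{ij}$ as a holomorphic function of the points other than $x_i,x_j$. Then $c_{ij}$ is holomorphic and, by \eqref{eq:polar}, does not depend on $x_j$. Set
\[
h_j=H_j(x_j),\qquad f_{ij}=q_{ij}(x_i,x_j).
\]
Since $X$ is non--degenerate, we may assume that none of the $h_j$ and $c_{ij}$ has a zero on $U$. The symmetry of the bilinear form $q_{ij}$ gives
\begin{equation}\label{eq:sym}
c_{ij}h_j=f_{ij}=c_{ji}h_i .
\end{equation}

Write the exterior differential of $U$ as $\mathrm d=\mathrm d_1+\cdots+\mathrm d_d$, where $\mathrm d_j$ differentiates along $U_j$, and consider the holomorphic $1$--form
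\[
\omega=\omega_1+\cdots+\omega_d,\qquad \omega_j=\mathrm d_j\log h_j .
\]

\begin{claim}\label{cl:closed}
The form $\omega$ is closed.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:closed}]
One has $\mathrm d_j\omega_j=0$. Let $i\neq j$. Since $c_{ij}$ is independent of $x_j$ and $c_{ji}$ is independent of $x_i$, from \eqref{eq:sym} we get
\begin{equation}\label{eq:two}
\omega_j=\mathrm d_j\log f_{ij},\qquad \omega_i=\mathrm d_i\log f_{ij}.
\end{equation}
Hence $\mathrm d_i\omega_j+\mathrm d_j\omega_i=(\mathrm d_i\mathrm d_j+\mathrm d_j\mathrm d_i)\log f_{ij}=0$. Summing over all pairs gives $\mathrm d\omega=0$.
\end{proof}

As $U$ is simply connected, there is a nowhere vanishing holomorphic function $f$ on $U$ with $\omega=\mathrm d\log f$.

\begin{claim}\label{cl:multi}
The function $f$ is the restriction of a multilinear form $F$ on $V^d$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:multi}]
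We have $\mathrm d_j\log(f/h_j)=0$, so $f/h_j$ does not depend on $x_j$. Thus, when the other variables are fixed, $f$ is the restriction to $U_j$ of a linear form, namely a multiple of $H_j$.

For each $j$ choose a basis $B_j$ of $V$ contained in $U_j$. Let $F$ be the multilinear form which agrees with $f$ on $B_1\times\cdots\times B_d$. By linearity in the first variable, $F=f$ on $U_1\times B_2\times\cdots\times B_d$. Treating the other variables in turn, we find $F=f$ on $U$.
\end{proof}

The form $F$ is non--zero. It remains to see that it is symmetric and satisfies \eqref{eq:prol}. Take $i\neq j$ and fix $x_l\in U_l$ for all $l\neq i,j$. By \eqref{eq:two}, the quotient $f/f_{ij}$ is constant on $U_i\times U_j$. Since $U_i$ and $U_j$ span $V$, the bilinear form which $F$ defines in the slots $i,j$ is a multiple of $q_{ij}$ on the whole of $V\times V$. In particular it is symmetric, and it vanishes at $(x,x)$ for every $x\in\hat X$.

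Both properties are linear in each of the remaining arguments, and every $U_l$ spans $V$. So they hold for arbitrary values of these arguments. Therefore $F$ is invariant under all transpositions and satisfies \eqref{eq:prol}.
\end{proof}

\begin{remark}
In general the degree of $X_k$ does not determine that of $S^k(X)$. A smooth elliptic quintic and a general rational quintic in $\p^4$ both have a plane cubic as tangential projection, but their secant varieties have degrees $5$ and $6$ respectively.
\end{remark}

\section{Arbitrary codimension}\label{sec:any}

\subsection{} We apply Theorem \ref{thm:quadric} to inner projections of $X$, and obtain in this way all the equations of $S^k(X)$.

\begin{theorem}\label{thm:degree}
Suppose that $S^k(X)$ has codimension $e\geq1$. Then $S^k(X)$ has minimal degree if and only if $X_k$ is a variety of minimal degree.

In this case, let $p_1,\ldots,p_{e+k+1}$ be general points of $X$. The projection of $S^k(X)$ from any $e-1$ of them is a hypersurface of degree $k+2$, and the equations of these $\binom{e+k+1}{k+2}$ hypersurfaces generate $I(S^k(X))$.
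\end{theorem}

\begin{proof}
One implication is contained in Theorem \ref{thm:CR}. Assume that $X_k$ has minimal degree, and set $m=e+k+1$. Since $r-e=\dim S^k(X)\geq k$, the general vectors $p_1,\ldots,p_m\in\hat X$ are independent. Let $P\subseteq V$ be their span and let $t_1,\ldots,t_m$ be the corresponding coordinates on $P$.

Let $A\subseteq\{1,\ldots,m\}$ have $k+2$ elements. Project $X$ from the $e-1$ points $p_j$ with $j\notin A$. The $k$--th secant variety of the image is the projection of $S^k(X)$. By Lemma \ref{lem:inner} and Theorem \ref{thm:quadric}, it is a hypersurface of degree $k+2$. Its equation pulls back to a non--zero form $F_A\in I(S^k(X))_{k+2}$ such that
\begin{equation}\label{eq:vertex}
F_A(p_j,\cdot,\ldots,\cdot)=0\qquad\text{for } j\notin A.
\end{equation}

\begin{claim}\label{cl:basis}
Let $M\subset P$ be a general vector subspace of dimension $e$. The restrictions of the forms $F_A$ to $M$ are a basis of $\Sym^{k+2}M^*$.
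\end{claim}

\begin{proof}[Proof of Claim \ref{cl:basis}]
By \eqref{eq:vertex}, the restriction of $F_A$ to $P$ involves only the variables $t_i$ with $i\in A$. By \eqref{eq:prol} it involves only square--free monomials. So it is a multiple of $t_A=\prod_{i\in A}t_i$.

Up to a non--zero constant, the coefficient is the value of the multilinear form $F_A$ at $(p_i)_{i\in A}$. Now $F_A$ is determined, up to a scalar, by the points $p_j$ with $j\notin A$, and the other points are general with respect to these. As $\hat X$ spans $V$, the coefficient is not zero.

Any $e$ of the $t_i$ restrict to a basis of $M^*$. Hence for each $A$ there is a vector $v_A\in M$ such that $t_i(v_A)\neq0$ precisely for $i\in A$. Then $t_B(v_A)\neq0$ if and only if $B=A$. So the restrictions of the $F_A$ to $M$ are independent. Their number is $\binom{e+k+1}{k+2}=\dim\Sym^{k+2}M^*$.
\end{proof}

Let $R$ be the homogeneous coordinate ring of $S^k(X)$, and let $R'$ be the quotient of $\Sym V^*$ by the ideal generated by the $F_A$. There is a surjection $R'\to R$. We regard both rings as graded modules over the polynomial ring $Q=\Sym(M^\perp)$, which has $r+1-e$ variables. By Claim \ref{cl:basis},
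\[
R'/M^\perp R'\simeq\bigoplus_{i=0}^{k+1}\Sym^iM^*,
\]
and this vector space has dimension $D=\binom{e+k+1}{k+1}$. By the graded Nakayama Lemma there are surjections of $Q$--modules
\[
Q^{\oplus D}\longrightarrow R'\longrightarrow R .
\]
Thus $R$ is finite over $Q$. It has Krull dimension $r+1-e$, so its rank over $Q$ is $\deg S^k(X)$. This gives $\deg S^k(X)\leq D$, and equality holds by \eqref{eq:bound}.

The kernel of $Q^{\oplus D}\to R$ is then torsion free of rank $0$, so it vanishes. Hence $R'=R$, which is the last assertion.
\end{proof}

\begin{remark}
The proof shows that $R$ is a free $Q$--module. So it also recovers the result of \cite{CK} that a secant variety of minimal degree is arithmetically Cohen--Macaulay, with ideal generated by $\binom{e+k+1}{k+2}$ forms of degree $k+2$.
\end{remark}

\subsection{} For smooth secant defective varieties the criterion depends only on the second order geometry at one general point.

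\begin{corollary}
Let $X\subset\p^r$ be smooth, with $\dim S^1(X)<\min\{r,2n+1\}$. Then $S^1(X)$ has minimal degree if and only if the quadrics of the second fundamental form of $X$ at a general point map $\p^{n-1}$ dominantly to a variety of minimal degree. In particular, $S^1(X)$ is a cubic hypersurface if and only if this image is a quadric hypersurface.
\end{corollary}

\begin{proof}
Under these hypotheses the image of the map given by the second fundamental form is dense in $X_1$ (see, e.g., \cite[\S 2]{CCR}). Apply Theorem \ref{thm:degree}.
\end{proof}

\section{The secant order}\label{sec:order}

When $\dim S^k(X)=(k+1)n+k$, the number of $(k+1)$--secant $k$--spaces through the general point of $S^k(X)$ is finite. It is called the \emph{$k$--secant order} of $X$ and is denoted by $\mu_k(X)$. Assertion (b) says that $\mu_k(X)=1$.

\subsection{} We first suppose that $X_k$ is not a cone. The uniqueness argument is the known one based on contact loci (see \cite{CC, CO}), which we include for completeness.

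\begin{proposition}\label{prop:smooth}
Suppose that $X_k$ is a variety of minimal degree, of dimension $n$ and codimension $e\geq1$, and is not a cone. Then $S^k(X)$ has dimension $(k+1)n+k$ and minimal degree, and $\mu_k(X)=1$.
\end{proposition}

\begin{proof}
The degree is given by Theorem \ref{thm:degree}. Since $\dim X_k=n$, each of $k+1$ general spaces $T_{x_0},\ldots,T_{x_k}$ meets the sum of the others only in $0$. This gives the dimension.

Consider the rational map $\gamma$ on $X^{k+1}$ which sends $(x_0,\ldots,x_k)$ to $T_{x_0}+\cdots+T_{x_k}$. Suppose that it contracts a curve through a general point $(x_0,\ldots,x_k)$. We may assume that the first coordinate $x_0(t)$ moves along this curve. All the spaces $T_{x_0(t)}$ lie in $T_{x_0}+\cdots+T_{x_k}$. After projecting from $T_{x_1}+\cdots+T_{x_k}$, we obtain a curve through a general point of $X_k$ along which the tangent space to $X_k$ is constant. This is impossible, because $X_k$ is smooth and not linear. So $\gamma$ is generically finite.

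By Terracini's Lemma the Gauss image of $S^k(X)$ then has dimension $(k+1)n$. The closure of the Gauss fibre through a general point $z$ is therefore a linear space of dimension $k$. Again by Terracini's Lemma, it contains each of the finitely many $(k+1)$--secant $k$--spaces through $z$. So there is only one.
\end{proof}

\subsection{} We turn to cones. As in the examples of \cite{MM}, several secant spaces arise by regrouping points on rational normal curves. We add a block of coordinates which keeps all the regroupings and makes the Gauss map birational.

\begin{example}\label{ex:twist}
Fix $k\geq1$ and $e\geq0$. Put $v_d(s)=(1,s,\ldots,s^d)$ and
\[
V=V_1\oplus V_2\oplus W=\C^{2k+2+e}\oplus\C^{2k+2}\oplus\C^{k+1}.
\]
Let $X\subset\p(V)=\p^{5k+4+e}$ be the fourfold whose cone is the closure of the set of vectors
\begin{equation}\label{eq:param}
x=(a,b,w)=\bigl(\alpha\, v_{2k+1+e}(s),\ \beta\, v_{2k+1}(u),\ t\, v_k(\phi)\bigr),\qquad \phi=\alpha/\beta,
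\end{equation}
with $\alpha,\beta\in\C^*$ and $s,u,t\in\C$. The vectors $a$ and $b$ move on the cones over rational normal curves $C_1\subset\p(V_1)$ and $C_2\subset\p(V_2)$.
\end{example}

\begin{proposition}\label{prop:cone}
Let $X$ be as in Example \ref{ex:twist}. Then:
\begin{itemize}
\item[(i)] the Gauss map of $X$ is birational onto its image;
\item[(ii)] $\tau_k$ is birational onto a cone in $\p^{e+4}$, with vertex a plane, over a rational normal curve of degree $e+1$; this is a variety of minimal degree, equal to $\p^4$ if $e=0$;
\item[(iii)] $S^k(X)$ has dimension $5k+4$, and $\mu_k(X)=(k+1)!$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $T_a$ and $T_b$ be the tangent planes to $\hat C_1$ and $\hat C_2$ at $a$ and $b$. Differentiating \eqref{eq:param}, we see that the projection $V\to V_1\oplus V_2$ induces an exact sequence
\begin{equation}\label{eq:seq}
0\longrightarrow\C\, v_k(\phi)\longrightarrow T_x\longrightarrow T_a\oplus T_b\longrightarrow0 .
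\end{equation}

(i) By \eqref{eq:seq}, the space $T_x$ determines $T_a$, $T_b$ and $\C\,v_k(\phi)$, hence $s$, $u$ and $\phi$. The vectors of $T_x$ lying over $(v_{2k+1+e}(s),0)$ have third component in
\[
(t/\beta)\,v_k'(\phi)+\C\, v_k(\phi).
\]
Since $k\geq1$, the vectors $v_k(\phi)$ and $v_k'(\phi)$ are independent. So $T_x$ also determines $t/\beta$, and hence the point $x\in X$.

(ii) Let $x_i=(a_i,b_i,w_i)$, $1\leq i\leq k$, be general, with parameters $s_i,u_i,\phi_i$, and let $T=\sum T_{x_i}$. The planes $T_{a_i}$ are independent, and so are the planes $T_{b_i}$. By \eqref{eq:seq}, $T\cap W$ is therefore the hyperplane $W_0$ of $W$ spanned by the $v_k(\phi_i)$. We get an exact sequence
\[
0\longrightarrow W/W_0\longrightarrow V/T\stackrel{\pi}{\longrightarrow}\Bigl(V_1/\sum T_{a_i}\Bigr)\oplus\Bigl(V_2/\sum T_{b_i}\Bigr)\longrightarrow0 .
\]
In suitable coordinates, the image of $x$ in the last term is
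\[
\Bigl(\alpha\prod_i(s-s_i)^2\,v_{e+1}(s),\ \beta\prod_i(u-u_i)^2\,v_1(u)\Bigr).
\]
For general $x$, this vector determines $\alpha,\beta,s,u$. Such vectors are dense in $\hat C\times\C^2$, where $C$ is the rational normal curve of degree $e+1$. Moreover $v_k(\phi)\notin W_0$, so $t$ is an affine coordinate on the corresponding fibre of $\pi$. Thus $\hat X$ maps birationally to $\pi^{-1}(\hat C\times\C^2)$, as required.

(iii) The cone over $S^k(X)$ is contained in $Z=\widehat{S^k(C_1)}\times V_2\times W$, which is irreducible of dimension $5(k+1)$. Let $z=(z_1,z_2,z_3)\in Z$ be general. One has $S^k(C_2)=\p(V_2)$, and any $2k+2$ distinct points on $C_1$ or on $C_2$ are independent. So there are expressions
\[
z_1=a_0+\cdots+a_k,\qquad z_2=b_0+\cdots+b_k,\qquad a_i\in\hat C_1,\ b_i\in\hat C_2,
\]
unique up to order. Let $\alpha_i,\beta_i$ be the first coordinates of $a_i,b_i$.

For each permutation $\sigma$ of $\{0,\ldots,k\}$, the numbers $\phi_i=\alpha_i/\beta_{\sigma(i)}$ are distinct. Then the $v_k(\phi_i)$ are a basis of $W$, and there are unique scalars $t_i$ with $z_3=\sum t_iv_k(\phi_i)$. This gives an expression
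\[
z=\sum_{i=0}^k\bigl(a_i,\ b_{\sigma(i)},\ t_iv_k(\phi_i)\bigr)
\]
as a sum of $k+1$ vectors of $\hat X$. Hence $Z$ is the cone over $S^k(X)$.

Since $\dim\hat X^{k+1}=\dim Z$, all summands in any such expression of the general $z$ are of the form \eqref{eq:param}. So we have found all the expressions. Finally, the $a_i$ are independent, so the span of the summands contains exactly one vector with first component $a_i$, and this vector determines $\sigma(i)$. Distinct permutations therefore give distinct secant spaces.
\end{proof}

\begin{remark}
In Example \ref{ex:twist}, $S^k(X)$ is a cone over $S^k(C_1)$ and has minimal degree, in agreement with Theorem \ref{thm:degree}. So (a) holds there although (b) does not.
\end{remark}

\end{document}
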